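# The rotating rays Voronoi diagram of a convex polygon in linear time, by one change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alegría, Mantas, Papadopoulou, Savić, Schrezenmaier, Seara and Suderland proved that the rotating rays Voronoi diagram inside a convex polygon can be constructed in deterministic linear time. We give a short proof. One explicit homeomorphism turns the diagram into the maximization diagram of $n$ affine functions whose gradients are in convex position. Such a diagram is built by the classical algorithm of Aggarwal, Guibas, Saxe and Shor. We include a short proof of their result, so the argument is self-contained. The same change of variables shows that the cotangent of the Brocard angle is the value of a linear program in three variables.

## 1. Introduction

Let $P$ be a convex polygon with vertices $v_1,\dots,v_n$ in counterclockwise order, with indices modulo $n$. Let $r_j$ be the ray from $v_j$ through $v_{j+1}$. The *angular distance* $d_j(x)\in[0,2\pi)$ is the angle by which $r_j$ must turn counterclockwise about $v_j$ to reach $x$, with $d_j(v_j)=0$. Put
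$$\delta(x)=\min_j d_j(x).$$

The *rotating rays Voronoi diagram* of $P$ subdivides $P$ according to which ray attains this minimum. Its graph consists of $\partial P$ and the interior points with at least two nearest rays. The *Brocard angle* is $\alpha^*=\max_{x\in P}\delta(x)$. We work in the real RAM model.

**Theorem 1** ([2, 3]). *The rotating rays Voronoi diagram of a convex $n$-gon, and its Brocard angle, can be computed in deterministic optimal $\Theta(n)$ time.*

### Previous work

Alegría-Galicia, Orden, Seara and Urrutia [5] computed the Brocard angle in $O(n\log n)$ time (see [3] for the corrected bound). Theorem 1 is the main result of [2] and its full version [3]. Visualization software for the diagram appeared in [4].

The only earlier proof I know is that of [2, 3]. It has four stages.

1. Split the rays into four classes by direction, and rotate them by $\pi/2$.
2. Verify, by a case analysis of bisecting circles, that each class satisfies the axioms of a Hamiltonian abstract Voronoi diagram.
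3. Apply to each class the algorithm of Klein and Lingas [10], which generalizes that of Aggarwal, Guibas, Saxe and Shor [1].
4. Perform three merges of curved diagrams. The merged diagrams fall outside the abstract framework, so this needs separate arguments and an auxiliary "disk diagram".

That proof is written under general position assumptions: no three collinear vertices, no parallel sides, and no point equidistant from four rays.

### What is new

The new ingredient is Lemma 2, which straightens the whole diagram at once. (In [3], an inversion is used to straighten one region at a time.) Its proof consists of one identity and a connectedness argument. It eliminates stages 1, 2 and 4, and it replaces the algorithm of stage 3 by its original straight-line case. The linear program for the Brocard angle also appears to be new. We make no general position assumption.

Sections 2 and 3 are the complete replacement for the proof in [3]. The appendix proves the classical subroutine, whose generalization [3] uses as a black box.

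## 2. The change of variables

The idea is to watch the rays from a frame that rotates with them. When all rays have turned by $\alpha$, their lines still have their original directions in this frame. If we also scale the frame by $1/\sin\alpha$, the offsets of these lines become affine functions of $\cot\alpha$.

If $P$ has angle $\pi$ at $v_j$, then $d_{j-1}<d_j$ throughout $\operatorname{int}P$, so deleting $v_j$ does not change the diagram there. We may therefore assume that all angles are less than $\pi$.

Identify the plane with $\mathbb C$, and translate so that $0\in\operatorname{int}P$. Put $e_j=v_{j+1}-v_j$. By the definition of $d_j$,
$$\bar e_j\,(x-v_j)=|e_j|\,|x-v_j|\,\exp(\mathrm i\,d_j(x)).$$
For $x\in\operatorname{int}P$ we have $0<d_j(x)<\pi$. Taking $x=0$ shows that $c_j:=-\operatorname{Im}(\bar e_jv_j)$ is positive. Define real affine functions on the plane, and their maximum, by
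$$g_j(z)=-\frac{\operatorname{Im}(\bar e_jz)+\operatorname{Re}(\bar e_jv_j)}{c_j},\qquad g(z)=\max_j g_j(z).$$

**Lemma 2.** *The map*
$$\Phi(z)=\frac{z}{g(z)-\mathrm i}$$
*is a homeomorphism from $\mathbb C$ onto $\operatorname{int}P$. If $x=\Phi(z)$, then $\cot\delta(x)=g(z)$, and for every $j$,*
$$d_j(x)=\delta(x)\iff g_j(z)=g(z).$$

*Proof.* The substitution
$$s=\cot\alpha,\qquad z=(s-\mathrm i)\,x$$
is a homeomorphism between the pairs $(x,\alpha)\in\mathbb C\times(0,\pi)$ and the pairs $(z,s)\in\mathbb C\times\mathbb R$. Since $s-\mathrm i=\exp(-\mathrm i\alpha)/\sin\alpha$,
$$c_j\,\bigl(s-g_j(z)\bigr)=\operatorname{Im}\bigl((s-\mathrm i)\,\bar e_j\,(x-v_j)\bigr)=\frac{|e_j|\,|x-v_j|}{\sin\alpha}\,\sin\bigl(d_j(x)-\alpha\bigr).\tag{1}$$

Consider the convex set $E=\{(z,s):s\ge g(z)\}$. No point of $E$ has $x\in\partial P$. Indeed, such an $x$ lies on a half-open side $(v_j,v_{j+1}]$, where $d_j(x)=0$ and (1) is negative. The point $(0,g(0))\in E$ has $x=0\in\operatorname{int}P$. Since $E$ is connected, every point of $E$ has $x\in\operatorname{int}P$.

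For $x\in\operatorname{int}P$ we have $|d_j(x)-\alpha|<\pi$, so (1) gives
$$\operatorname{sign}\bigl(s-g_j(z)\bigr)=\operatorname{sign}\bigl(d_j(x)-\alpha\bigr)\quad\text{for all }j.\tag{2}$$
Hence $s=g(z)$ holds if and only if $x\in\operatorname{int}P$ and $\alpha=\delta(x)$. In other words, the substitution identifies the graph of $g$ with the graph of $\delta$ over $\operatorname{int}P$. Both functions are continuous, so $z\mapsto x=\Phi(z)$ is a homeomorphism onto $\operatorname{int}P$. The last assertion is the zero case of (2). ∎

## 3. Proof of Theorem 1

Write $g_j(z)=\langle a_j,z\rangle+b_j$. Then
$$1-\langle a_j,x\rangle=\operatorname{Im}\bigl(\bar e_j(x-v_j)\bigr)/c_j,$$
so the $j$-th side of $P$ lies on the line $\langle a_j,x\rangle=1$. Thus $a_1,\dots,a_n$ are, in order, the vertices of a convex polygon, namely the polar of $P$.

The *maximization diagram* $V$ subdivides the plane into the convex *cells* $\{z:g_j(z)=g(z)\}$. A point $z$ lies in cell $j$ exactly when $(a_j,b_j)$ is extreme in direction $(z,1)$ among the points $(a_k,b_k)\in\mathbb R^3$. So $V$ is dual to the upper convex hull of these points. That hull projects to a subdivision of the polygon $a_1\dots a_n$ by diagonals. Therefore the graph of $V$ is a tree of size $O(n)$, with one unbounded edge, or *leg*, for each pair of consecutive indices.

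**Proposition 3** (Aggarwal, Guibas, Saxe and Shor [1]; proved in the appendix). *Let $a_1,\dots,a_n$ be the vertices of a convex polygon, in order, and let $b_1,\dots,b_n\in\mathbb R$. The maximization diagram of the functions $\langle a_j,z\rangle+b_j$ can be computed deterministically in $O(n)$ time.*

**The algorithm is to compute the functions $g_j$, build $V$, and apply $\Phi$ to its vertices and edges.**

By Lemma 2, the result is exactly the rotating rays diagram in $\operatorname{int}P$. Each edge is mapped in constant time: on an edge $z=z_0+\lambda w$ of cell $j$,
$$\Phi(z)=\frac{z_0+\lambda w}{g_j(z_0)-\mathrm i+\lambda\langle a_j,w\rangle}.$$
This is a Möbius function of the real parameter $\lambda$, so it describes a circular arc or a segment. The leg between cells $j-1$ and $j$ has direction $w=v_j$, because $\langle a_k,v_j\rangle$ attains its maximum, $1$, exactly for $k\in\{j-1,j\}$. Letting $\lambda\to\infty$ shows that its image ends at $v_j$. Adding $\partial P$ completes the diagram.

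The total time is $O(n)$, which is optimal because the input must be read.

Finally, $\delta=0$ on $\partial P$ and $\cot$ is decreasing, so Lemma 2 gives
$$\cot\alpha^*=\min_z g(z)=\min\{\,s:\ s\ge\langle a_j,z\rangle+b_j\text{ for all }j\,\}.\tag{3}$$
The origin is interior to the polar of $P$, so $g(z)\to\infty$ as $|z|\to\infty$. The minimum is therefore attained at a vertex of $V$, and a scan finds it in $O(n)$ time. ∎

**Remark.** Formula (3) is a linear program with three variables and $n$ constraints. Megiddo's algorithm [11] therefore finds the Brocard angle in $O(n)$ time without building any diagram. For example, the square with vertices $\pm1\pm\mathrm i$ has $g(z)=1+\max(|\operatorname{Re}z|,|\operatorname{Im}z|)$, and so $\alpha^*=\pi/4$.

## Appendix. A proof of Proposition 3

The recursive scheme is that of [1]. In place of its colouring rule and its combinatorial lemma on trees (see also [8]), we use the 3-colourability of polygon triangulations, as in Fisk [7], and a pigeonhole argument. The merge uses Kirkpatrick's idea of spokes [9].

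Call the indices *sites*. For a set $S$ of at least three sites, kept in cyclic order, let $g_S=\max_{j\in S}g_j$, and let $V(S)$ be the maximization diagram. Until §A.4, assume that no four of the $g_j$ agree at a point. Then $V(S)$ is dual to a triangulation of the convex polygon on $\{a_j:j\in S\}$. It is a tree with $|S|-2$ vertices, all of degree three.

### A.1. Inserting a site

A site $r\notin S$ falls between two consecutive sites of $S$. Call the leg between their cells *the leg of $r$*. The *conflict set* $K(r)$ consists of the vertices of $V(S)$ at which $g_r>g_S$. These are the vertices that disappear when $r$ is added.

Their dual triangles tile the convex polygon spanned by the neighbours of $r$ in the new triangulation. Hence:

> $K(r)$ is empty, or it is a subtree containing the endpoint of the leg of $r$.

Given that leg, we can find $K(r)$ by a graph search and replace its triangles by a fan from $r$. So inserting $r$ takes $O(1+|K(r)|)$ time.

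### A.2. Merging two diagrams

*If $S$ is the disjoint union of $A$ and $D$, then $V(S)$ can be computed from $V(A)$ and $V(D)$ in $O(|S|)$ time.*

The set $\Gamma=\{g_A=g_D\}$ consists of the edges of $V(S)$ that separate an $A$-cell from a $D$-cell. Each vertex of the tree $V(S)$ meets zero or two such edges. So $\Gamma$ is a union of disjoint paths. Each begins and ends with a leg between consecutive sites of $S$, one in $A$ and one in $D$.

For each site $j$, let $u_j$ be the sum of outer normals of the two sides of the polygon $a_1\dots a_n$ at $a_j$. Then $\langle a_j-a_k,u_j\rangle>0$ for all $k\ne j$. Hence, in any of our diagrams, each line with direction $u_j$ crosses the boundary of cell $j$ exactly once.

In both $V(A)$ and $V(D)$, draw from every vertex of every cell $j$ a half-line in direction $u_j$. These *spokes* cut the cells into *tiles*, each bounded by one edge and at most two spokes. The part of $\Gamma$ within cell $j$ lies on the boundary of cell $j$ of $V(S)$. So $\Gamma$ crosses each spoke at most once.

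Trace each path of $\Gamma$ from one of its legs, maintaining the current tile in both diagrams. Far out on a leg of cell $j$, the tile is the first or last one of that cell, according to the side of $u_j$ to which the leg points. While in cells $j\in A$ and $k\in D$, follow the line $g_j=g_k$ until it leaves one of the two tiles.

- If it crosses a spoke, update the tile.
- If it crosses an edge, record a vertex of $V(S)$, and update the tile and its site.

Simultaneous events are handled one after the other. Each event takes constant time, and there are $O(|S|)$ spokes and vertices in total.

Finally, cut the old edges at the recorded vertices. Each is cut at most twice, since its surviving part is convex. At each recorded vertex, attach to $\Gamma$ the part of the old edge on which its own envelope is the larger, and detach the other part. Since $V(S)$ is connected, it is the component containing $\Gamma$, and one graph search extracts it.

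### A.3. The recursion

Let $m=|S|$. If $m<100$, use brute force. Otherwise put $q=\lfloor m/9\rfloor$ and proceed as follows.

**Step 1: colour and recurse.** Split the first $9q$ sites into *blocks* of nine consecutive sites. For each block $W$, compute $V(W)$ by brute force. Its dual triangulation is 3-colourable, so some three sites of $W$ have pairwise non-adjacent cells. Call them *red* and the other six *blue*. Let $B$ be the set of all $6q$ blue sites, and compute $V(B)$ recursively.

The cell of a red site $r$ in $V(W)$ has only blue neighbours. So its interior contains every point where $g_r>g_B$. Consequently:

> The three red sites of a block have pairwise disjoint conflict sets in $V(B)$.

**Step 2: cut the tree.** Root $V(B)$ at the endpoint of a leg, so that every vertex has at most two children. Working upwards, cut off a subtree as soon as it has at least 24 vertices. Each resulting *piece* has at most 47 vertices, and each non-root piece has at least 24. The number of pieces is $p\ge(6q-2)/47>1$.

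Call a non-root piece *thin* if it meets at most two cut edges. The pieces form a tree, which has at least two more leaves than nodes of degree three or more. So the number of thin pieces is at least
$$\frac p2\ \ge\ \frac{6q-2}{94}\ \ge\ \frac{m-11}{141}\ \ge\ \frac m{200}.$$

**Step 3: insert one red site per thin piece.** A piece with $k$ vertices has $k+2$ outgoing edges, so a thin piece has at least 24 legs. Its cut edges divide these into at most two runs of consecutive legs of $V(B)$. One run has at least 12 legs.

The blue cells of a block are bounded by seven consecutive legs, and such a group of seven starts at every sixth leg. So the run contains all seven legs of some block, including the legs of its three red sites.

The piece has at most two *doors*, meaning vertices incident to cut edges. The three conflict sets are disjoint, so one of them contains no door. Choose the corresponding red site.

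Insert the chosen sites one by one. We claim that each insertion destroys only non-door vertices of its own piece. By induction, when the turn of $r$ comes, its piece and the legs of that piece are intact, and the doors are still not in conflict with $r$. By §A.1, the current conflict set of $r$ is empty, or is connected and starts in the piece. It contains no door, so it stays in the piece. This proves the claim, and each insertion takes $O(1)$ time.

We now have $V(A)$, where $A$ consists of $B$ and at least $m/200$ red sites.

**Step 4: recurse and merge.** Put $D=S\setminus A$. At most one red site per block was chosen, so $|D|\ge 2q\ge3$. Compute $V(D)$ recursively, and merge it with $V(A)$ by §A.2.

**Running time.** The work outside the two recursive calls is $O(m)$, and $|B|+|D|\le\frac{199}{200}m$. So the subproblems at depth $h$ have total size at most $(199/200)^h\,n$, and the total time is $O(n)$.

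### A.4. Degenerate input

Replace $b_j$ by $b_j+\varepsilon^j$ for an infinitesimal $\varepsilon>0$, as in [6]. Four functions agree at a point only if their $b_j$ satisfy a nontrivial linear equation, and the perturbation rules this out.

All lines used by the algorithm have directions independent of the $b_j$, and offsets linear in them. So each geometric test involving the $b_j$ asks for the sign of a linear form in $O(1)$ of them, and it still takes constant time. The perturbed triangulation refines the subdivision given by the original upper hull. Setting $\varepsilon=0$ and contracting the edges of length zero therefore yields $V$. ∎
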